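\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\UP}{\mathbf U^\imath_{\mathrm P}}
\newcommand{\UQ}{\mathbf U^\imath_{\mathrm Q}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathcal K}
\newcommand{\cW}{\mathcal W}
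\newcommand{\va}{\varsigma}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sk}{\mathsf k}
\newcommand{\sm}{\mathsf m}
\newcommand{\sL}{\mathsf L}
\newcommand{\sI}{\mathsf I}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\title[Queer and periplectic quantum supersymmetric pairs]{Queer and periplectic quantum supersymmetric pairs and their $\imath$Schur dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the quantization problem for the supersymmetric pairs $(\gl(n|n),\fp(n))$ and $(\gl(n|n),\fq(n))$. The enveloping algebra of $\fp(n)$ lifts to a coideal subalgebra of $\U_q(\gl(n|n))$ for exactly $2^n$ parity sequences. For $n\ge2$ the enveloping algebra of $\fq(n)$ lifts for none, but it does lift after an explicit twist of the comultiplication. We identify the resulting $\imath$quantum supergroup with Olshanski's $\U_q(\fq(n))$, which is therefore a subalgebra of $\U_q(\gl(n|n))$ over $\C(q)$. For both pairs we obtain PBW bases and $\imath$Schur dualities, in which the additional generator of the centralizer comes from an odd $K$-matrix.
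\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

For an involution $\theta$ of a semisimple Lie algebra $\g$, Letzter \cite{Let99} showed that, after conjugating $\theta$, the algebra $U(\g^\theta)$ is the classical limit of a coideal subalgebra $\U^\imath$ of $\U_q(\g)$. In classical types such subalgebras had been obtained from solutions of the reflection equation by Noumi and Sugitani \cite{NS95}. Bao and Wang \cite{BW18} found that the centralizer of $\U^\imath$ of type AIII on a tensor space is given by the Hecke algebra of type B.

Shen \cite{Sh25} carried this picture over to $\gl(m|n)$. Two features of his work matter here. First, the coideal subalgebra is attached to a chosen Dynkin diagram, because odd reflections preserve the algebra $\U_q(\gl(m|n))$ but change its comultiplication. Second, the centralizer is generated by the Hecke algebra of type A and one $K$-matrix acting at the left end of the tensor space. Quantum supersymmetric pairs have also been constructed or studied by Kolb and Yakimov \cite{KY20}, Shen and Wang \cite{SW25}, and Algethami, Mudrov and Stukopin \cite{AMS25,AMS26}; see \cite{SZ26,CRZ26,AM26} for recent developments.

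Serganova's classification \cite{Se83} contains four families of supersymmetric pairs of type A. Their fixed subalgebras are
\[
\gl(m_1|n_1)\oplus\gl(m_2|n_2),\qquad \mathfrak{osp}(m|2n),\qquad \fp(n),\qquad \fq(n).
\]
The first two families are quantized in \cite{Sh25,SW25}. In the last two, $\g=\gl(n|n)$ and $\theta$ sends the invariant form to its negative, which cannot happen for a simple Lie algebra. To our knowledge it has remained open whether these two pairs can be quantized.

The strange Lie superalgebras do have quantizations of their own: $\U_q(\fq(n))$ is due to Olshanski \cite{Ol92}, and $\U_q(\fp(n))$ to Ahmed, Grantcharov and Guay \cite{AGG21}. These are the closest earlier constructions. They are defined by nonstandard solutions of the Yang--Baxter equation, and not as subalgebras of the Drinfeld--Jimbo quantum supergroup.

\subsection{Goal}

Let $\U(X)$ be the quantum supergroup of $\gl(n|n)$ attached to a Dynkin diagram $X$, which we record as a sequence of $2n$ parities. A \emph{quantization} of a subalgebra $\fk\subset\gl(n|n)$ is a right coideal subalgebra of $\U(X)$ which specializes to $U(\fk)$ at $q=1$; see \S\ref{sec:spec}.

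We want to decide, for every $X$ and every queer or periplectic subalgebra $\fk$, whether a quantization exists. We also want to describe the algebras that arise and their centralizers on tensor spaces. Following \cite{Sh25}, we let the diagram vary and look for a $K$-matrix.

\subsection{Main results}

The answers for the two pairs are different.

\begin{enumerate}
\item A periplectic subalgebra has a quantization in $\U(X)$ if and only if reversing the sequence $X$ changes every parity and the defining form is antidiagonal (Theorem~\ref{thm:P}). The quantization $\UP$ that we construct has a PBW basis (Theorem~\ref{thm:PBW}).
\item For $n\ge2$, no queer subalgebra has a quantization in any $\U(X)$ (Theorem~\ref{thm:noQ}).
\item Let $X$ be the diagram of \S\ref{sec:twist}, all of whose nodes are odd. After an explicit twist of the comultiplication of $\U(X)$, the subalgebra $\fq(n)$ has a quantization $\UQ$ (Theorem~\ref{thm:Q}).
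\item The superalgebra $\UQ$ is isomorphic to $\U_q(\fq(n))$ (Theorem~\ref{thm:Ol}). By odd reflections, $\U_q(\fq(n))$ embeds into $\U(X)$ for every $X$.
\item The centralizer of $\UQ$ on a tensor space is the image of the Hecke--Clifford superalgebra, and conversely (Theorem~\ref{thm:SchurQ}). The centralizer of $\UP$ is generated by the Hecke algebra and one operator of rank one on the first two tensor factors (Theorem~\ref{thm:SchurP}).
\end{enumerate}

Our $K$-matrices are an odd operator $\K$ and an odd bilinear form $\beta$. With $H$ denoting the braiding, the usual reflection equations are replaced by
\[
\K_1H\K_1H^{-1}=-H\K_1H^{-1}\K_1,\qquad
(\beta\otimes\beta)H_2H_1H_3H_2=-\beta\otimes\beta.
\]
As in \cite{NS95}, we produce generators by multiplying the $K$-matrix by two $L$-operators. The classical construction uses one $L^+$ and one $L^-$. The equations above require two $L$-operators of the same sign.

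Since $\gl(n|n)$ is the Drinfeld double of $\fq(n)$ \cite{Ol92}, the general theory of \cite{EK96,Ge06} leads one to expect an embedding as in (4) over formal power series. Ours is defined over $\C(q)$ by a closed formula. We do not compare $\UP$ with the Hopf superalgebra of \cite{AGG21}, and we do not treat pairs whose ambient Lie superalgebra is itself strange.

\subsection{Organization}

Section~\ref{sec:U} fixes conventions and proves two lemmas on specialization. Section~\ref{sec:obs} derives the necessary conditions. The two pairs are constructed in Sections~\ref{sec:P} and~\ref{sec:Q}. Section~\ref{sec:Ol} contains the comparison with Olshanski's algebra, and Section~\ref{sec:Schur} the $\imath$Schur dualities.

\section{Quantum supergroup of $\gl(n|n)$}\label{sec:U}

In this section we set up notation. Subalgebras are $\Z_2$-graded and tensor products obey the sign rule. If $N$ is finite-dimensional, the \emph{entries} of an element of $A\otimes N$ are its coefficients in $A$ with respect to the standard basis of $N$.

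\subsection{Strange subalgebras}

A \emph{diagram} $X$ is a function $p:\{1,\dots,2n\}\to\Z_2$ taking each value $n$ times. Node $a$ of the corresponding Dynkin diagram is odd when $p(a)\ne p(a+1)$. Put $s_a=(-1)^{p(a)}$ and $a'=2n+1-a$. We call $X$ \emph{antisymmetric} if $s_{a'}=-s_a$ for all $a$. There are $2^n$ such diagrams.

Let $V$ be the complex superspace with basis $v_a$ of parity $p(a)$, and let $P$ be the super flip on $V\otimes V$. Let $\g=\gl(V)=\fn^-\oplus\fh\oplus\fn^+$, with matrix units $e_{ab}$ and invariant form $\str(xy)$. The Casimir tensor is $\Omega=\sum_{a,b}s_be_{ab}\otimes e_{ba}$. For a homogeneous linear map $f$ defined on $\g$,
\begin{equation}\label{eq:span}
\text{the entries of }(1\otimes f)\Omega\text{ span }(\ker f)^\perp.
\end{equation}

A \emph{queer subalgebra} of $\g$ is the supercentralizer of an odd operator $\K$ with $\K^2=-1$. A \emph{periplectic subalgebra} is the annihilator of a nondegenerate odd form $\bar\beta:V\otimes V\to\C$ with $\bar\beta P=\pm\bar\beta$. The form is \emph{antidiagonal} if $\bar\beta(v_a\otimes v_b)=0$ for $b\neq a'$.

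In both cases the subalgebra is $\fk=\g^\theta$ for an involution $\theta$ which changes the sign of the invariant form. Both eigenspaces of $\theta$ are then isotropic, so
\begin{equation}\label{eq:Lag}
\fk^\perp=\fk,\qquad \dim\fk=2n^2.
\end{equation}

\subsection{$L$-operators}\label{sec:L}

Put $z=q-q^{-1}$ and $\V=\C(q)\otimes V$. Let $\U=\U(X)$ be the quantum supergroup of \cite{Ya94} over $\C(q)$. It has generators $E_a,F_a$ for $1\le a<2n$ and $q^h$ for $h\in\bigoplus_a\Z e_{aa}$. With $K_a=q^{s_ae_{aa}-s_{a+1}e_{a+1,a+1}}$, the comultiplication is
\[
\Delta(E_a)=E_a\otimes1+K_a\otimes E_a,\quad
\Delta(F_a)=F_a\otimes K_a^{-1}+1\otimes F_a,\quad
\Delta(q^h)=q^h\otimes q^h.
\]
The counit is $\epsilon$. The natural representation $\rho$ on $\V$ sends $E_a$ to $e_{a,a+1}$ and $F_a$ to $e_{a+1,a}$.

Let $\A\subset\C(q)$ be the local ring at $q=1$. Let $\U_\A$ be the $\A$-subalgebra generated by $E_a,F_a$ and the elements $(q^h-1)/z$. We use the following standard facts \cite{KT91,Ya94}. First, $\U_\A/z\U_\A=U(\g)$; the image of an element in this quotient is its \emph{specialization}. Second, $\U_\A$ embeds into the $\hbar$-adic quantum supergroup $\U_\hbar$, where $q=e^\hbar$. Third, $\U_\hbar$ has a universal $R$-matrix
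\begin{equation}\label{eq:R}
\mathcal R=1+\tfrac z2\bigl(\Omega+(1\otimes\sI)\Omega\bigr)+O(z^2).
\end{equation}
Here $\sI$ acts by $-1,0,1$ on $\fn^-,\fh,\fn^+$, respectively.

The braiding $H=P(\rho\otimes\rho)(\mathcal R)$ satisfies $H-H^{-1}=z$ and is given by
\begin{equation}\label{eq:H}
H(v_a\otimes v_b)=P(v_a\otimes v_b)+\mathsf d(a,b)\,v_a\otimes v_b,\quad
\mathsf d(a,b)=\begin{cases}z&a<b,\\ s_a(q^{s_a}-1)&a=b,\\0&a>b.\end{cases}
\end{equation}
We write $H_j$ and $P_j$ for these operators in positions $j,j+1$ of $\V^{\otimes d}$. The $H_j$ satisfy the braid relations and commute with $\U$.

Put $L^+=(1\otimes\rho)(\mathcal R)$ and $L^-=(1\otimes\rho)(\mathcal R_{21}^{-1})$, and write $L^\pm=\sum l^\pm_{ab}\otimes e_{ab}$. These even matrices are upper and lower triangular, respectively. One has $l^\pm_{aa}=q^{\pm s_ae_{aa}}$, and $l^-_{a+1,a}$ is a scalar multiple of $E_al^-_{aa}$. In $\U\otimes\End(\V)^{\otimes2}$ we have
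\begin{equation}\label{eq:RLL}
HL_2^\pm L_1^\pm=L_2^\pm L_1^\pm H,\qquad HL_2^+L_1^-=L_2^-L_1^+H.
\end{equation}
With bracketed indices referring to the two copies of $\U$, we also have
\begin{equation}\label{eq:DL}
(\Delta\otimes1)L^\pm=L^\pm_{[1]}L^\pm_{[2]},\qquad(\epsilon\otimes1)L^\pm=1,\qquad(\rho\otimes1)L^\pm=PH^{\pm1}.
\end{equation}
The entries of $(L^\pm-1)/z$ lie in $\U_\A$ and specialize into $\g$, and
\begin{equation}\label{eq:lim}
(L^+-L^-)/z\ \text{ specializes to }\ \Omega.
\end{equation}

\subsection{Specialization}\label{sec:spec}

For a subalgebra $\B\subset\U$, put $\B_\A=\B\cap\U_\A$ and let $\overline\B$ be its image in $U(\g)$. We call $\B$ a \emph{quantization of $\fk$ in $(\U,\Delta)$} if
\[
\Delta(\B)\subset\B\otimes\U\qquad\text{and}\qquad\overline\B=U(\fk).
\]
This definition and the next lemma apply to any comultiplication on $\U_\A$ which specializes to the usual one on $U(\g)$.

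\begin{lemma}\label{lem:spec}
If $\B$ is a right coideal subalgebra, then $\Delta(\B_\A)\subset\B_\A\otimes_\A\U_\A$ and $\overline\B=U(\overline\B\cap\g)$.
\end{lemma}

\begin{proof}
The $\A$-modules $\U_\A$ and $\U_\A/\B_\A$ are torsion free, hence flat. Thus $(\U_\A/\B_\A)\otimes_\A\U_\A$ embeds into $(\U/\B)\otimes\U$, which gives the inclusion. It follows that $\overline\B$ is a right coideal subalgebra of the cocommutative $U(\g)$, and so a sub-bialgebra. By the Milnor--Moore theorem it is generated by its primitive elements.
\end{proof}

\begin{lemma}\label{lem:PBW}
Let a $\C(q)$-superalgebra $A$ be generated by homogeneous elements $y_1,\dots,y_m$ and even elements $k_1^{\pm1},\dots,k_n^{\pm1}$. Let $A_t$ be the $\A$-span of the products of $t$ generators. Assume that the supercommutator of any two generators lies in $zA_2$.

Let $f:A\to\U$ be a homomorphism such that each $f(k_i)$ has the form $q^h$. Assume that the elements $f(y_j)/z$ and $(f(k_i)-1)/z$ lie in $\U_\A$ and specialize to linearly independent elements of $\g$. Then $f$ is injective, and the monomials
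\begin{equation}\label{eq:mon}
y_1^{r_1}\cdots y_m^{r_m}k_1^{t_1}\cdots k_n^{t_n}\qquad(t_i\in\Z,\ r_j\ge0,\ r_j\le1\text{ for odd }y_j)
\end{equation}
form a basis of $A$.
\end{lemma}

\begin{proof}
Ordered products of $t$ generators with no repeated odd factor span $A_t/zA_t$. By Nakayama's lemma they span $A_t$. Hence the monomials \eqref{eq:mon} span $A$.

Suppose their images satisfy a nontrivial linear relation. Multiplying on the right by powers of the $f(k_i)$, we may assume that all $t_i\ge0$. Rewrite the relation in ordered monomials in $f(y_j)/z$ and $(f(k_i)-1)/z$. Scale it so that its coefficients lie in $\A$ and not all in $z\A$. Its specialization contradicts the PBW theorem for $U(\g)$.
\end{proof}

\section{Obstructions to quantization}\label{sec:obs}

In this section we find the conditions which a quantization imposes on $X$ and $\fk$. We use the well-known fact that the classical limit of a coideal subalgebra is a Lie coideal; cf.\ \cite{CG06}. Put
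\[
\omega(x,y)=\str\bigl(\sI(x)y\bigr).
\]
This is an even, super skew-symmetric form on $\g$.

\begin{lemma}\label{lem:omega}
If a queer or periplectic subalgebra $\fk$ has a quantization in $(\U,\Delta)$, then $\omega([\fk,\fk],\fk)=0$.
\end{lemma}

\begin{proof}
Let $\B$ be a quantization, and lift $x\in\fk$ to $\tilde x\in\B_\A$. By Lemma~\ref{lem:spec}, both $\Delta(\tilde x)$ and $\Delta^{\mathrm{op}}(\tilde x)$ vanish in the torsion-free module $(\U_\A/\B_\A)^{\otimes2}$. So does their difference divided by $z$. By \eqref{eq:R} this element specializes to
\[
\tfrac12\,[x\otimes1+1\otimes x,\ (1\otimes\sI)\Omega].
\]
Hence the image of $(1\otimes\sI)\Omega$ in $(\g/\fk)^{\otimes2}$ is $\fk$-invariant. By \eqref{eq:Lag} we have $\g/\fk\cong\fk^*$, and this image is $\pm\omega|_{\fk\times\fk}$. For homogeneous $x,y,w\in\fk$ we get
\[
\omega([x,y],w)=\omega(x,[y,w])=-(-1)^{p(x)(p(y)+p(w))}\omega([y,w],x).
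\]
Three applications of this identity give $\omega([x,y],w)=-\omega([x,y],w)$.
\end{proof}

\subsection{The periplectic case}

\begin{proposition}\label{prop:necP}
If the periplectic subalgebra $\fk$ defined by $\bar\beta$ has a quantization in $(\U(X),\Delta)$, then $X$ is antisymmetric and $\bar\beta$ is antidiagonal.
\end{proposition}

\begin{proof}
The quotient $\fk/[\fk,\fk]$ is even and one-dimensional. Thus Lemma~\ref{lem:omega} gives $\omega(\fk,\fk)=0$, that is, $\sI(\fk)\subset\fk^\perp=\fk$. Therefore
\[
\fk=(\fk\cap\fn^-)\oplus\mathfrak t\oplus(\fk\cap\fn^+),\qquad\mathfrak t=\fk\cap\fh.
\]
By \eqref{eq:Lag}, $\mathfrak t$ is its own orthogonal complement in $\fh$, so $\dim\mathfrak t=n$.

Restriction identifies $\fk_{\bar0}$ with $\gl(V_{\bar0})$, and hence $\mathfrak t$ with its diagonal subalgebra. The $\mathfrak t$-weights of the even basis vectors are thus linearly independent, and the weights of the odd basis vectors are their negatives. Consequently there is a parity-changing involution $a\mapsto a^*$ such that $\bar\beta(v_a\otimes v_b)\ne0$ exactly when $b=a^*$.

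For $b\ne a,a^*$, the involution $\theta$ interchanges the distinct lines $\C e_{ab}$ and $\C e_{b^*a^*}$. Their sum meets $\fk$ in the line spanned by $e_{ab}+\theta(e_{ab})$. This line is $\sI$-stable, so $a<b$ if and only if $b^*<a^*$. The same equivalence is trivial for $b=a^*$. Hence $*$ reverses the order, and $a^*=a'$.
\end{proof}

\subsection{The queer case}

\begin{theorem}\label{thm:noQ}
Let $n\ge2$. For every diagram $X$, no queer subalgebra of $\g$ has a quantization in $(\U(X),\Delta)$.
\end{theorem}

\begin{proof}
Number the even and the odd basis vectors separately. With respect to $V_{\bar0}\oplus V_{\bar1}$, the operator $\K$ and the odd elements of $\fk$ have the form
\[
\K=\begin{pmatrix}0&-g^{-1}\\g&0\end{pmatrix},\qquad x(Y)=\begin{pmatrix}0&Y\\gYg&0\end{pmatrix},
\]
where $g\in GL_n(\C)$ is fixed and $Y$ is arbitrary. The algebra $\fk_{\bar0}\cong\gl_n$ acts on $Yg$ by commutators. Hence $x(Y)\in[\fk,\fk]$ whenever $\tr(Yg)=0$.

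Let $\varepsilon_{ij}=1$ if the $i$th even vector precedes the $j$th odd vector in $X$, and $\varepsilon_{ij}=-1$ otherwise. If $\fk$ has a quantization, Lemma~\ref{lem:omega} gives a scalar $c$ such that
\[
\tfrac12\,\omega(x(Y),x(Y))=\sum_{i,j}\varepsilon_{ij}Y_{ij}(gYg)_{ji}=c\,\tr(Yg)^2.
\]
Comparing coefficients, we obtain
\[
(\varepsilon_{ij}+\varepsilon_{kl})\,g_{jk}g_{li}=2c\,g_{ji}g_{lk}\qquad\text{for all }i,j,k,l.
\]
The case $(k,l)=(i,j)$ shows that $\varepsilon_{ij}=c$ whenever $g_{ji}\ne0$. Thus $g_{ji}g_{lk}\ne0$ implies $g_{jk}g_{li}=g_{ji}g_{lk}$. Interchanging $i$ and $k$, we get the same equality when $g_{jk}g_{li}\ne0$. So all $2\times2$ minors of $g$ vanish. This is impossible for an invertible matrix of size $n\ge2$.
\end{proof}

\begin{remark}
Only the restriction of $\omega$ to $\g_{\bar1}$ was used. The obstruction therefore persists when the classical $r$-matrix is changed by an element of $\Lambda^2\g_{\bar0}$, as it is for multiparameter quantum supergroups.
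\end{remark}

\section{Quantum supersymmetric pair of type P}\label{sec:P}

In this section we prove the converse of Proposition~\ref{prop:necP}. Let $X$ be antisymmetric. Fix $\lambda\in\{q,-q^{-1}\}$, so that $\lambda-\lambda^{-1}=z$. Fix parameters $\va_a\in\A^\times$ with $\va_a=\lambda\va_{a'}$ for $a\le n$, and define an odd form by
\[
\beta(v_a\otimes v_b)=\delta_{b,a'}\,\va_a.
\]
By \eqref{eq:H} we have $\beta H=\lambda\beta$. The specialization $\bar\beta$ defines a periplectic subalgebra $\fk$. Every antidiagonal form defining a periplectic subalgebra arises in this way.

\subsection{The $K$-matrix}

Put $\mathbb H=H_2H_1H_3H_2$ and $\mathbb P=P_2P_1P_3P_2$. The operator $\mathbb P$ is the super flip of the two halves of $\V^{\otimes4}$. Since $\beta$ is odd, $(\beta\otimes\beta)\mathbb P=-\beta\otimes\beta$.

\begin{proposition}\label{prop:KP}
We have $(\beta\otimes\beta)\mathbb H=-\beta\otimes\beta$.
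\end{proposition}

\begin{proof}
Put $x_a=v_a\otimes v_{a'}$, $\zeta=\sum_a\va_ax_a$ and $\xi=\zeta\otimes\zeta$. For $a\le n$ we have
\begin{equation}\label{eq:Hx}
Hx_a=x_{a'}+zx_a,\qquad Hx_{a'}=x_a.
\end{equation}
In particular $H\zeta=\lambda\zeta$. The matrix of $\mathbb H$ in the standard basis is symmetric, and $\beta\otimes\beta$ has the same coordinates as $-\xi$. So we must show that $\mathbb H\xi=-\xi$, or equivalently $H_1H_2\xi=-H_3^{-1}H_2^{-1}\xi$. Using $H^{-1}=H-z$, this becomes
\begin{equation}\label{eq:goal}
AH_2\xi=z\lambda^{-1}\xi,\qquad\text{where }A=H_1+H_3-z.
\end{equation}

Since $X$ is antisymmetric, \eqref{eq:H} gives
\begin{equation}\label{eq:dd}
\mathsf d(a,b)+\mathsf d(a',b')=z\qquad\text{for all }a,b,
\end{equation}
including $a=b$. Write
\[
H_2\xi=P_2\xi+\xi',\qquad\xi'=\sum_{a,b}\va_a\va_b\,\mathsf d(a',b)\,x_a\otimes x_b.
\]
The vector $P_2\xi$ is a combination of the vectors $v_a\otimes v_b\otimes v_{a'}\otimes v_{b'}$. By \eqref{eq:dd}, $AP_2\xi=(P_1+P_3)P_2\xi$. This vanishes because $\mathbb P\xi=-\xi$.

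It remains to compute $A\xi'$. We omit tensor signs between the $x$'s. For $a,b\le n$ we have $\mathsf d(a',b)=0$ and $\mathsf d(a,b')=z$. Hence $\xi'=\sum_{a,b\le n}\va_{a'}\va_{b'}\,\xi_{ab}$, where
\[
\xi_{ab}=\lambda\,\mathsf d(a',b')\,x_ax_{b'}+\lambda\,\mathsf d(a,b)\,x_{a'}x_b+z\,x_{a'}x_{b'}.
\]
By \eqref{eq:Hx},
\begin{align*}
A(x_ax_{b'})=A(x_{a'}x_b)&=x_ax_b+x_{a'}x_{b'},\\
A(x_{a'}x_{b'})&=x_ax_{b'}+x_{a'}x_b-z\,x_{a'}x_{b'}.
\end{align*}
Using \eqref{eq:dd} and $\lambda-z=\lambda^{-1}$, we find
\[
A\xi_{ab}=z\lambda^{-1}(\lambda x_a+x_{a'})(\lambda x_b+x_{b'}).
\]
Summing over $a,b\le n$ with coefficients $\va_{a'}\va_{b'}$ gives \eqref{eq:goal}.
\end{proof}

\subsection{The $\imath$quantum supergroup}

Define
\[
B^\pm=(1\otimes\beta)L_2^\pm L_1^\pm\ \in\ \U\otimes(\V\otimes\V)^*,
\]
and let $B^\pm_{ab}$ be the entry corresponding to $v_a\otimes v_b$. The \emph{$\imath$quantum supergroup of type P} is the subalgebra $\UP\subset\U$ generated by all $B^\pm_{ab}$.

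\begin{lemma}\label{lem:invP}
$\UP$ is a right coideal subalgebra of $\U$. Moreover, $\beta(xw)=\epsilon(x)\beta(w)$ for $x\in\UP$ and $w\in\V\otimes\V$.
\end{lemma}

\begin{proof}
By \eqref{eq:DL} we have $(\Delta\otimes1)B^\pm=B^\pm_{[1]}(L_2^\pm L_1^\pm)_{[2]}$, which proves the first claim.

It suffices to check the second claim on the generators. Let $\U$ act on the first two factors of $\V^{\otimes4}$, and put $R^\pm=PH^{\pm1}$. By \eqref{eq:DL}, $L_2^\pm L_1^\pm$ then acts as
\[
R^\pm_{14}R^\pm_{24}R^\pm_{13}R^\pm_{23}=\mathbb P\,\mathbb H^{\pm1}.
\]
Since $(\epsilon\otimes1)B^\pm=\beta$, the claim for all entries of $B^\pm$ reads $(\beta\otimes\beta)\mathbb P\,\mathbb H^{\pm1}=\beta\otimes\beta$. This is Proposition~\ref{prop:KP}.
\end{proof}

\begin{theorem}\label{thm:P}
$\UP$ is a quantization of $\fk$. Consequently, a periplectic subalgebra has a quantization in $(\U(X),\Delta)$ if and only if $X$ is antisymmetric and its form is antidiagonal.
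\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spec}, $\overline{\UP}=U(\mathfrak l)$ for a subalgebra $\mathfrak l\subset\g$. By Lemma~\ref{lem:invP}, $\mathfrak l$ annihilates $\bar\beta$, so $\mathfrak l\subset\fk$.

By \eqref{eq:lim}, $(B^+-B^-)/z$ specializes to $(1\otimes f)\Omega$, where $f(x)=\bar\beta\circ(x\otimes1+1\otimes x)$. The kernel of $f$ is $\fk$. By \eqref{eq:span} and \eqref{eq:Lag} the entries of $(1\otimes f)\Omega$ span $\fk$. Hence $\mathfrak l=\fk$. The last statement now follows from Proposition~\ref{prop:necP}.
\end{proof}

\subsection{A PBW basis}

We have $B^\pm_{ab}=\sum_c\pm\va_c\,l^\pm_{c'b}l^\pm_{ca}$, with signs given by the sign rule. By triangularity,
\begin{equation}\label{eq:triP}
B^+_{ab}=0\ \text{ for }b<a',\qquad B^-_{ab}=0\ \text{ for }b>a',\qquad B^\pm_{aa'}=\va_ak_a^{\pm1},
\end{equation}
where $k_a=k_{a'}=q^{s_a(e_{aa}-e_{a'a'})}$. Also $B^\pm H=\lambda B^\pm$ by \eqref{eq:RLL}. Therefore $B^\pm_{ba}\in\A^\times B^\pm_{ab}$, and $B^\pm_{aa}=0$ unless $s_aq^{s_a}=\lambda$.

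Let $\mathcal I$ be the set of pairs $(a,b)$ with $a<b\ne a'$, together with the pairs $(a,a)$ for which $s_aq^{s_a}=\lambda$. It has $2n^2-n$ elements. For $(a,b)\in\mathcal I$ put $y_{ab}=B^+_{ab}-B^-_{ab}$; one of the two terms is zero by \eqref{eq:triP}.

\begin{theorem}\label{thm:PBW}
For any total order on $\mathcal I$, the monomials \eqref{eq:mon} in the $y_{ab}$ and $k_1^{\pm1},\dots,k_n^{\pm1}$ form a basis of $\UP$.
\end{theorem}

\begin{proof}
These generators have the same $\A$-span as the entries of $B^\pm$. By the proof of Theorem~\ref{thm:P}, the specializations of the $2n^2$ elements $y_{ab}/z$ and $(k_a-1)/z$ span $\fk$. They are therefore linearly independent. By Lemma~\ref{lem:PBW}, it remains to examine supercommutators.

Put $\mathbb L^\pm_{12}=L_2^\pm L_1^\pm$ and $\mathbb L^\pm_{34}=L_4^\pm L_3^\pm$. For signs $(\mu,\nu)\ne(-,+)$, four applications of \eqref{eq:RLL} give $\mathbb H\,\mathbb L^\mu_{34}\mathbb L^\nu_{12}=\mathbb L^\nu_{34}\mathbb L^\mu_{12}\,\mathbb H$. Compose with $\beta\otimes\beta$ and use Proposition~\ref{prop:KP}. The result is
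\[
(\beta\otimes\beta)\bigl(\mathbb L^\nu_{12}\mathbb L^\mu_{34}-\mathbb L^\mu_{34}\mathbb L^\nu_{12}\bigr)
=(\beta\otimes\beta)\,\mathbb L^\nu_{34}\mathbb L^\mu_{12}\,(\mathbb H-\mathbb P).
\]
Up to sign, the entries on the left are the supercommutators $[B^\nu_{ab},B^\mu_{cd}]$. The entries on the right are $z\A$-linear combinations of products of two generators, as required.
\end{proof}

\begin{remark}
For $a<n$, the entry $B^-_{a,2n-a}$ is a linear combination of $E_a$ and $E_{2n-a}$, multiplied by some $q^h$. In contrast, the generators $B_j$ of \cite{Let99,Sh25} combine a positive and a negative root vector.
\end{remark}

\section{Quantum supersymmetric pair of type Q}\label{sec:Q}

In this section we remove the obstruction of Theorem~\ref{thm:noQ} by twisting the comultiplication in odd directions. The algebra $\U$ is unchanged. The symbols $B^\pm$ and $k_i$ now denote the queer counterparts of the elements of Section~\ref{sec:P}.

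\subsection{A twist}\label{sec:twist}

Let $X$ be the diagram in which $w_i:=v_{2i-1}$ is odd and $u_i:=v_{2i}$ is even, for $1\le i\le n$. Let $V_i$ be the span of $w_i$ and $u_i$, and put
\[
N_i=e_{2i-1,2i-1}+e_{2i,2i},\qquad M_i=e_{2i,2i},\qquad k_i=q^{N_i},\qquad \mathsf E_i=E_{2i-1}.
\]
The $\mathsf E_i$ are odd, square to zero, anticommute, and commute with all $N_j$. In $\U_\hbar\widehat\otimes\U_\hbar$ define
\[
\mathcal D=q^{-\sum_iN_i\otimes M_i},\qquad
\mathcal J=\prod_{i=1}^n\Bigl(1+\frac{q-q^{-1}}{q+q^{-1}}\,\mathsf E_i\otimes\mathsf E_i\Bigr),\qquad
\mathcal F=\mathcal J\mathcal D.
\]
The factor $\mathcal D$ is a twist of Reshetikhin's type \cite{Re90}. Exponentials in odd primitive elements, such as $\mathcal J$, appear as twists in \cite{AEG01}.

\begin{lemma}
$\mathcal F$ is a Drinfeld twist, and $\wt\Delta=\mathcal F\Delta(\cdot)\mathcal F^{-1}$ maps $\U_\A$ into $\U_\A\otimes_\A\U_\A$.
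\end{lemma}

\begin{proof}
The exponential of an even element of the tensor square of a supercommuting space of primitive elements is a twist. This applies to $\mathcal D$. We have $\Delta(\mathsf E_i)=\mathsf E_i\otimes1+k_i^{-1}\otimes\mathsf E_i$. Conjugation by $\mathcal D$ fixes $\mathsf E_i\otimes1$ and sends $1\otimes\mathsf E_i$ to $k_i\otimes\mathsf E_i$. So the $\mathsf E_i$ are primitive for $\mathcal D\Delta(\cdot)\mathcal D^{-1}$, and $\mathcal J$ is a twist for that comultiplication. Hence $\mathcal F$ is a twist for $\Delta$.

Conjugation by $\mathcal D$ multiplies a tensor product of weight vectors by a power of $q$ and an element $q^h\otimes q^{h'}$. Also $\mathcal J^{\pm1}\in\U_\A\otimes_\A\U_\A$. This proves the second claim.
\end{proof}

The $R$-matrix for $\wt\Delta$ is $\mathcal F_{21}\mathcal R\mathcal F^{-1}$. The corresponding braiding and $L$-operators are
\[
\wt H=\mathcal FH\mathcal F^{-1},\qquad
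\wt L^\pm=(1\otimes\rho)(\mathcal F_{21})\,L^\pm\,(1\otimes\rho)(\mathcal F)^{-1}.
\]
They satisfy \eqref{eq:RLL}--\eqref{eq:lim} with $\wt\Delta$ in place of $\Delta$. The matrices $\wt L^\pm$ and their inverses have entries in $\U_\A$, and the entries of $(\wt L^\pm-1)/z$ specialize into $\g$.

For $i\ne j$ the twist acts trivially on $V_i\otimes V_j$. There $\wt H=P+z$ if $i<j$, and $\wt H=P$ if $i>j$. On $V_i\otimes V_i$, omitting the index $i$ and tensor signs, one finds
\begin{equation}\label{eq:Ht}
\begin{aligned}
\wt H(ww)&=-q^{-1}ww,&\qquad\wt H(wu)&=q\,uw+z\,wu,\\
\wt H(uw)&=q^{-1}wu,&\wt H(uu)&=q\,uu+z\,ww.
\end{aligned}
\end{equation}
Thus $\wt H$ is glued, in the sense of \cite{MM96}, from $n$ copies of Olshanski's braiding for $\fq(1)$.

\subsection{The $K$-matrix}

Define $\K u_i=w_i$ and $\K w_i=-u_i$. Let $\fk$ be the corresponding queer subalgebra. The operators $\K_1=\K\otimes1$ and $\K_2=1\otimes\K$ anticommute.

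\begin{proposition}\label{prop:KQ}
The operators $\K_1$ and $\wt H\K_1\wt H^{-1}$ anticommute.
\end{proposition}

\begin{proof}
Evaluating on the four vectors in \eqref{eq:Ht} gives
\begin{equation}\label{eq:rank1}
\wt H\K_1=\K_2\wt H\qquad\text{on }V_i\otimes V_i.
\end{equation}
This proves the claim on $V_i\otimes V_i$. For $i<j$, identify $V_j\otimes V_i$ with $V_i\otimes V_j$ by $P$. On $(V_i\otimes V_j)\oplus(V_j\otimes V_i)$ the operators $\wt H$, $\K_1$ and $\wt H\K_1\wt H^{-1}$ become
\[
\begin{pmatrix}z&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}\K_1&0\\0&\K_2\end{pmatrix},\qquad
\begin{pmatrix}\K_2&z(\K_1-\K_2)\\0&\K_1\end{pmatrix}.
\]
The anticommutator of the last two matrices is upper triangular with zero diagonal. Its remaining entry is $z(\K_1^2-\K_2^2)=0$.
\end{proof}

\subsection{The $\imath$quantum supergroup}

Write $\K$ also for $1\otimes\K\in\U\otimes\End(\V)$, and put
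\[
B^\pm=(\wt L^\pm)^{-1}\,\K\,\wt L^\pm.
\]
The \emph{$\imath$quantum supergroup of type Q} is the subalgebra $\UQ\subset\U$ generated by the entries of $B^\pm$ and by $k_1^{\pm1},\dots,k_n^{\pm1}$.

\begin{theorem}\label{thm:Q}
$\UQ$ is a quantization of $\fk\cong\fq(n)$ in $(\U,\wt\Delta)$. Its action on $\V$ supercommutes with $\K$.
\end{theorem}

\begin{proof}
The $k_i$ are group-like, and $(\wt\Delta\otimes1)B^\pm=(\wt L^\pm_{[2]})^{-1}B^\pm_{[1]}\wt L^\pm_{[2]}$. So $\UQ$ is a right coideal subalgebra.

By \eqref{eq:DL}, $(\rho\otimes1)B^\pm=\wt H^{\mp1}\K_1\wt H^{\pm1}$. Both operators anticommute with $\K_1$, by Proposition~\ref{prop:KQ} and its conjugate under $\wt H^{-1}$. Thus $\K$ supercommutes with the entries of $B^\pm$ on $\V$. It also commutes with the $k_i$. Lemma~\ref{lem:spec} now gives $\overline{\UQ}\subset U(\fk)$.

Finally, $(B^+-B^-)/z$ specializes to
\begin{equation}\label{eq:Z}
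Z=\K\Omega-\Omega\K.
\end{equation}
The entries of $Z$ span $\fk$ by \eqref{eq:span} and \eqref{eq:Lag}. Hence $\overline{\UQ}=U(\fk)$.
\end{proof}

\begin{example}
For $n=1$, the algebra $\UQ$ is generated by $k_1^{\pm1}$ and
\[
y=F_1+\frac{k_1+k_1^{-1}}{q+q^{-1}}E_1.
\]
One has $\wt\Delta(y)=y\otimes k_1+k_1^{-1}\otimes y$ and $y^2=(k_1^2-k_1^{-2})/(q^2-q^{-2})$.
\end{example}

\section{Realizing $\U_q(\fq(n))$ via the $K$-matrix}\label{sec:Ol}

In this section we identify $\UQ$ with Olshanski's algebra. We keep the notation of Section~\ref{sec:Q}, except that we write $H$ for $\wt H$.

\subsection{Olshanski's algebra}

Relabel the basis of $V$ by $\mathsf v_{-i}=w_{n+1-i}$ and $\mathsf v_i=u_{n+1-i}$, for $1\le i\le n$. Let $\mathsf e_{ij}$, for $i,j\in\{\pm1,\dots,\pm n\}$, be the matrix units for this labelling. Put
\[
S=\sum_{i,j}q^{\delta_{|i|,|j|}\operatorname{sgn}j}\,\mathsf e_{ii}\otimes\mathsf e_{jj}
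+z\sum_{i<j}\operatorname{sgn}(i)\,(\mathsf e_{ji}+\mathsf e_{-j,-i})\otimes\mathsf e_{ij},\qquad T=PS.
\]
By definition \cite{Ol92}, $\U_q(\fq(n))$ is generated by the entries of an even matrix $\mathcal L=\sum_{i\le j}\mathcal L_{ij}\otimes\mathsf e_{ij}$, subject to
\begin{equation}\label{eq:Ol}
\mathcal L_{ii}\mathcal L_{-i,-i}=1\quad\text{for all }i,\qquad\mathcal L_1\mathcal L_2S=S\mathcal L_2\mathcal L_1.
\end{equation}
The second relation says that $T$ commutes with $\mathcal L_2\mathcal L_1$. By \cite{Ol92}, we have $T-T^{-1}=z$ and $T\K_1=\K_2T$.

Let $W$ be the span of the $w_i$, and let $\pi$ be the projection onto $W$ along $\K W$. The formula for $S$ shows that $T$ and $H$ preserve $W\otimes W$ and agree on it.

\subsection{The matrix $\sL$}

We regard matrices with entries in $\U_\A$ as operators on $M\otimes V$ or $M\otimes V\otimes V$, where $M=\U_\hbar$ is the left regular module. A matrix congruent to $1$ modulo $z$ is then invertible.

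Define $\sa^\pm,\sfb^\pm\in\UQ\otimes\End(W)$ by
\begin{equation}\label{eq:ab}
B^\pm y=\sa^\pm y+\K\sfb^\pm y\qquad(y\in M\otimes W).
\end{equation}

\begin{lemma}\label{lem:tri}
The matrices $\sa^+,\sfb^+$ are upper triangular and $\sa^-,\sfb^-$ are lower triangular in the basis $w_1,\dots,w_n$. Moreover,
\[
\sfb^+_{ii}=k_i^{-2},\qquad\sfb^-_{ii}=1,\qquad\sa^-_{ii}=0.
\]
\end{lemma}

\begin{proof}
The matrices $\wt L^\pm$, and hence $B^\pm$, are block triangular for $V=\bigoplus V_i$. It remains to compute the block on $V_i$, in the basis $w_i,u_i$.

On this block $(1\otimes\rho)\mathcal D=\operatorname{diag}(1,k_i^{-1})$ and $(1\otimes\rho)\mathcal D_{21}=q^{-M_i}\otimes1$. Each of $\mathcal J^{-1}$ and $\mathcal J_{21}$ contributes $1$ plus a multiple of $\mathsf E_i\otimes\rho(\mathsf E_i)$. Thus the block of $\wt L^+$ is upper triangular with diagonal $(k_i^{-1},k_i)$. This gives $\sfb^+_{ii}=k_i^{-2}$.

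By the description of $L^-$ in \S\ref{sec:L} and the relation $\mathsf E_i^2=0$, the block of $\wt L^-$ has the form $(q^{N_i-2M_i}\otimes1)(1+\mathsf E_i\otimes Y)$, where $Y$ has scalar entries. The block of $B^-$ is therefore $\K+\mathsf E_i\otimes Y'$ for another such matrix $Y'$. By \eqref{eq:rank1}, $(\rho\otimes1)B^-=\K_2$ on $V_i\otimes V_i$. Hence $Y'=0$.
\end{proof}

Put
\[
\Gamma^\pm=\pi+B^\pm\K^{-1}(1-\pi),\qquad G=(\Gamma^+)^{-1}\Gamma^-.
\]
The operators $\Gamma^\pm$ are the identity on $M\otimes W$. Since $(B^\pm)^2=\K^2=-1$, they satisfy $\Gamma^\pm\K=B^\pm\Gamma^\pm$. By Lemma~\ref{lem:tri} their inverses have entries in $\UQ$.

Let $\sk=\sum_ik_i\otimes N_i\in\UQ\otimes\End(V)$. Let $\sm$ be the even matrix which commutes with $\K$ and equals $\sk\sfb^+$ on $M\otimes W$. Define
\begin{equation}\label{eq:sL}
\sL=\sm\,G.
\end{equation}
For $y\in M\otimes W$, formula \eqref{eq:ab} gives
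\begin{equation}\label{eq:blocks}
\sL y=\sk\sfb^+y,\qquad
\sL\K y=\K\sk\sfb^-y+\sk\sfb^+\bigl(\sa^-(\sfb^-)^{-1}-\sa^+(\sfb^+)^{-1}\bigr)\sfb^-y.
\end{equation}

\subsection{Technical lemmas}

Put $\cW=M\otimes W\otimes W$, $c_1^\pm=B_1^\pm$ and $c_2^\pm=HB_1^\pm H^{-1}$. All four operators $c_j^\pm$ square to $-1$.

\begin{lemma}\label{lem:cc}
The operators in each of the pairs $(c_1^+,c_2^+)$, $(c_1^-,c_2^-)$ and $(c_1^+,c_2^-)$ anticommute.
\end{lemma}

\begin{proof}
The matrices $\wt L_2^\pm$ commute with $\K_1$. By \eqref{eq:RLL}, the three pairs are obtained from $(\K_1,H\K_1H^{-1})$ by the conjugation $x\mapsto g^{-1}xg$, with $g=\wt L_2^+\wt L_1^+$, $\wt L_2^-\wt L_1^-$ and $\wt L_2^-\wt L_1^+$, respectively. Apply Proposition~\ref{prop:KQ}.
\end{proof}

We have $M\otimes V\otimes V=\cW\oplus\K_1\cW\oplus\K_2\cW\oplus\K_1\K_2\cW$. By Lemma~\ref{lem:cc} there are unique operators $\Phi^\pm$ such that
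\[
\Phi^\pm|_\cW=1,\qquad\Phi^\pm\K_j=c_j^\pm\Phi^\pm\quad(j=1,2).
\]
They are congruent to $1$ modulo $z$. On $M\otimes V\otimes W$ they agree with $\Gamma_1^\pm$.

\begin{lemma}\label{lem:Phi}
We have $\Phi^\pm T=H\Phi^\pm$.
\end{lemma}

\begin{proof}
The quadratic relation for $T$ gives
\begin{equation}\label{eq:HC}
T\K_1=\K_2T,\qquad T\K_2=\K_1T+z(\K_2-\K_1).
\end{equation}
The same relations hold for $(H,c_1^\pm,c_2^\pm)$. Hence the kernel of $\Phi^\pm T-H\Phi^\pm$ is stable under $\K_1$ and $\K_2$. It contains $\cW$, so it is the whole space.
\end{proof}

Let $D$ act on $V_i\otimes V_j$ by $q^{\delta_{ij}}$. The elements $k_i\otimes\rho(k_i)$ commute with $\wt L^\pm$, $\K$ and $\pi$. Since $\sk_1D=\sum_ik_i\otimes N_i\otimes\rho(k_i)$, it follows that
\begin{equation}\label{eq:wt}
\sk_1D\ \text{ commutes with }\ G_2\ \text{ and }\ \sfb_2^+.
\end{equation}
We also introduce the operator
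\[
\Theta=\K_1^{-1}P(1-\pi_2)H^{-1}c_1^+.
\]

\begin{lemma}\label{lem:Theta}
On $M\otimes W\otimes V$ we have $\Theta\Phi^\pm=\Gamma_2^\pm D^{-1}\sfb_1^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cc}, $H^{-1}c_1^+c_2^\pm=-B_1^\pm H^{-1}c_1^+$. As $B_2^\pm$ anticommutes with $\K_1$, we obtain $\Theta c_2^\pm=B_2^\pm\Theta$. So both sides of the asserted identity intertwine $\K_2$ with $B_2^\pm$. It suffices to compare them on $\cW$.

The operator $(1-\pi_2)H^{-1}$ kills $\cW$ and sends $u_i\otimes w_j$ to $q^{-\delta_{ij}}w_j\otimes u_i$. Thus it equals $PD^{-1}$ on $\K_1\cW$. For $y\in\cW$, formula \eqref{eq:ab} now gives $\Theta y=D^{-1}\sfb_1^+y$.
\end{proof}

\begin{lemma}\label{lem:mm}
The operator $\sm_2\sm_1$ commutes with $T$.
\end{lemma}

\begin{proof}
This operator commutes with $\K_1,\K_2$ and preserves $\cW$. By \eqref{eq:HC}, it suffices to show that it commutes with $H$ on $\cW$. There \eqref{eq:wt} gives
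\[
\sm_2\sm_1=(\sk_1\sk_2D)\,\Xi,\qquad\Xi=\sfb_2^+D^{-1}\sfb_1^+.
\]
The factor $\sk_1\sk_2D$ commutes with $H$, so we consider $\Xi$.

Put $\jmath=\K_2^{-1}\K_1^{-1}P(1-\pi_1)(1-\pi_2)$. Up to an overall sign, $\jmath$ sends $u_i\otimes u_j$ to $w_j\otimes w_i$, and it kills the other basis vectors. The formulas for $H$ give $\jmath H=-H^{-1}\jmath$.

Apply Lemma~\ref{lem:Theta}, with the sign $+$, to $\K_2y$ for $y\in\cW$, and then apply $\K_2^{-1}(1-\pi_2)$. This shows that $\Xi=\jmath H^{-1}c_1^+c_2^+$ on $\cW$. The relations \eqref{eq:HC} for $(H,c_1^+,c_2^+)$ imply $c_1^+c_2^+H^{-1}=-Hc_1^+c_2^+-z$. Since $\jmath$ kills $\cW$, on $\cW$ we get
\[
\Xi H^{-1}=-\jmath H\,H^{-1}c_1^+c_2^+=H^{-1}\Xi.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:RTT}
We have $\sL_2\sL_1=\sm_2\sm_1\Psi$, where $\Psi=(\Phi^+)^{-1}\Phi^-$. In particular, $\sL_2\sL_1$ commutes with $T$.
\end{proposition}

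\begin{proof}
We first work on $\mathcal X=M\otimes W\otimes V$. By \eqref{eq:HC}, $\mathcal X=T(M\otimes V\otimes W)$. By Lemma~\ref{lem:Phi}, both $\Phi^+$ and $\Phi^-$ map $\mathcal X$ onto $H(M\otimes V\otimes W)$. So $\Psi$ preserves $\mathcal X$. From $\Theta\Phi^+\Psi=\Theta\Phi^-$, Lemma~\ref{lem:Theta} and \eqref{eq:wt}, we obtain
\[
\Psi=(\sfb_1^+)^{-1}DG_2D^{-1}\sfb_1^+=\sm_1^{-1}G_2\,\sm_1\qquad\text{on }\mathcal X.
\]
Since $\sL_1=\sm_1$ on $\mathcal X$, the identity holds there.

Next put $C=(\Gamma^-)^{-1}B^+\Gamma^-=G^{-1}\K G$. The operators $\Phi^-C_1$ and $c_1^+\Phi^-$ agree on $M\otimes V\otimes W$. Both intertwine $\K_2$ with $-c_2^-$, the second by Lemma~\ref{lem:cc}. Hence they are equal, and $\Psi C_1=\K_1\Psi$. We also have $\sL C=\K\sL$.

Thus $\sL_2\sL_1$ and $\sm_2\sm_1\Psi$ both intertwine $C_1$ with $\K_1$. They therefore agree on $\mathcal X+C_1\mathcal X=G_1^{-1}(\mathcal X+\K_1\mathcal X)$, which is the whole space. The last assertion follows from Lemmas~\ref{lem:Phi} and~\ref{lem:mm}.
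\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:Ol}
The assignment $\mathcal L\mapsto\sL$ defines an isomorphism of $\C(q)$-superalgebras $\U_q(\fq(n))\to\UQ$. The monomials \eqref{eq:mon} in the entries $\sL_{ij}$, $i<j$, and the $k_i^{\pm1}$ form a basis of $\UQ$.
\end{theorem}

\begin{proof}
The order $\mathsf v_{-n},\dots,\mathsf v_n$ is $w_1,\dots,w_n,u_n,\dots,u_1$. By \eqref{eq:blocks} and Lemma~\ref{lem:tri}, $\sL$ is upper triangular in this order. Its diagonal entries at $w_i$ and $u_i$ are $k_i^{-1}$ and $k_i$. Together with Proposition~\ref{prop:RTT}, this verifies \eqref{eq:Ol}. So we have a homomorphism.

By \eqref{eq:blocks}, its image contains the $k_i^{\pm1}$, the entries of $\sfb^\pm$ and of their inverses, and the entries of
\[
\sa^-(\sfb^-)^{-1}-\sa^+(\sfb^+)^{-1}.
\]
The first term is strictly lower triangular and the second is upper triangular. So the image contains the entries of $\sa^\pm$, and hence those of $B^\pm=\Gamma^\pm\K(\Gamma^\pm)^{-1}$. This proves surjectivity.

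For the rest we use Lemma~\ref{lem:PBW}. Its hypothesis on supercommutators follows from \eqref{eq:Ol}, since $S\equiv1$ modulo $z$. The entries of $(\sL-1)/z$ specialize into $\g$; let $\mathfrak l$ be the span of these specializations. By \eqref{eq:sL} and \eqref{eq:blocks}, $\mathfrak l$ contains the specialized entries of $(\sm-1)/z$, and therefore those of $(G-1)/z$.

The matrix $(G-1)/z$ specializes to $-Z\pi\K^{-1}$, with $Z$ as in \eqref{eq:Z}. Since $Z$ anticommutes with $\K$, the entries of $Z\pi$ span the same space as those of $Z$, namely $\fk$. Hence $\dim\mathfrak l\ge2n^2$. But $\mathfrak l$ is spanned by the specializations of the $n(2n-1)$ elements $\sL_{ij}/z$, $i<j$, and the $n$ elements $(k_i-1)/z$. These $2n^2$ elements are thus linearly independent, and the lemma applies.
\end{proof}

\begin{corollary}
For every diagram $X$, the superalgebra $\U_q(\fq(n))$ embeds into $\U(X)$.
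\end{corollary}

\begin{proof}
Any two diagrams are related by odd reflections. The corresponding superalgebras are isomorphic by \cite{Ya99}; see also \cite[\S3]{Sh25}.
\end{proof}

\section{$\imath$Schur dualities}\label{sec:Schur}

In this section we determine the centralizers of $\UQ$ and $\UP$ on $\V^{\otimes d}$, by the method of \cite{BW18,Sh25}. For a right coideal subalgebra $\B$, a $\B$-homomorphism $f$ and a $\U$-module $N$, the map $f\otimes1_N$ is again a $\B$-homomorphism. A $K$-matrix therefore acts at the left end of the tensor space. The remaining step is a dimension count at $q=1$.

For a subalgebra $A$ of an endomorphism superalgebra, let $A'$ be its supercentralizer. For $A\subset\End(\V^{\otimes d})$, let $\overline A$ be the set of specializations of those elements of $A$ whose matrix coefficients lie in $\A$. Then $\dim_\C\overline A=\dim_{\C(q)}A$.

\begin{lemma}\label{lem:cent}
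Let $A,C\subset\End(\V^{\otimes d})$ be supercommuting subalgebras. If there is a subalgebra $A_0\subset\overline A$ with $A_0'\subset\overline C$, then $A'=C$.
\end{lemma}

\begin{proof}
We have $C\subset A'$ and $\overline{A'}\subset A_0'\subset\overline C$. Compare dimensions.
\end{proof}

\subsection{Type Q}

The Hecke--Clifford superalgebra $\mathcal{HC}_d$ of \cite{Ol92} is generated by the Hecke algebra of $\mathfrak S_d$, with generators satisfying $T_i-T_i^{-1}=z$, and by anticommuting odd elements $c_1,\dots,c_d$. The remaining relations are
\[
c_j^2=-1,\qquad T_ic_i=c_{i+1}T_i,\qquad T_ic_j=c_jT_i\quad(j\ne i,i+1).
\]

\begin{theorem}\label{thm:SchurQ}
There is an action of $\mathcal{HC}_d$ on $\V^{\otimes d}$ in which $T_i$ acts as $\wt H_i$ and $c_1$ acts as $\K\otimes1^{\otimes(d-1)}$. Let $\UQ$ act through $\wt\Delta$. Then the images of $\UQ$ and $\mathcal{HC}_d$ are the supercentralizers of each other.
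\end{theorem}

\begin{proof}
Put $g_j=\wt H_{j-1}\cdots\wt H_1$ and $c_j=g_jc_1g_j^{-1}$. For $i>j$ the operator $\wt H_i$ clearly commutes with $c_j$. For $i\le j-2$ it does so because $\wt H_ig_j=g_j\wt H_{i+1}$. By Proposition~\ref{prop:KQ}, $c_1$ and $c_2$ anticommute. Conjugating first by $\wt H_{j-1}\cdots\wt H_2$ and then by $g_i$, we see that $c_i$ and $c_j$ anticommute for $i<j$. This defines the action.

The two actions supercommute by Theorem~\ref{thm:Q}. The specializations of their images contain the image of $U(\fq(n))$ and the algebra generated by $\mathfrak S_d$ and $\K_1$, respectively. These two algebras are the supercentralizers of each other by Sergeev's duality \cite{S85}. Apply Lemma~\ref{lem:cent} twice.
\end{proof}

\subsection{Type P}

We return to the notation of Section~\ref{sec:P}.

\begin{lemma}\label{lem:eta}
There is a nonzero vector $\eta=\sum_bt_b\va_{b'}^{-1}\,v_{b'}\otimes v_b$ such that $x\eta=\epsilon(x)\eta$ for all $x\in\UP$.
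\end{lemma}

\begin{proof}
The tensor $\gamma=\sum_bv_b\otimes v_b^*$ is $\U$-invariant. The square of the antipode is conjugation by some $q^h$, so there is also a nonzero $\U$-invariant tensor $\gamma'=\sum_bt_b\,v_b^*\otimes v_b$. By Lemma~\ref{lem:invP}, the map $\phi(v)=(\beta\otimes1)(v\otimes\gamma)$ is an odd $\UP$-homomorphism $\V\to\V^*$. It is invertible, since $\phi(v_a)=\va_av_{a'}^*$. Take $\eta=(\phi^{-1}\otimes1)\gamma'$.
\end{proof}

Let $e\in\End(\V\otimes\V)$ be the operator $w\mapsto\beta(w)\eta$.

\begin{theorem}\label{thm:SchurP}
For all $n\ge1$ and $d\ge2$, the supercentralizer of $\UP$ on $\V^{\otimes d}$ is generated by $H_1,\dots,H_{d-1}$ and $e\otimes1^{\otimes(d-2)}$.
\end{theorem}

\begin{proof}
These operators commute with $\UP$ by Lemmas~\ref{lem:invP} and~\ref{lem:eta}. Rescale $\eta$ so that it has a nonzero specialization $\bar\eta$. By Theorem~\ref{thm:P}, $\bar\eta$ spans the line of $\fk$-invariants in $V\otimes V$. Hence the specialization $\bar e$ is a nonzero multiple of the contraction operator of Moon \cite{Mo03}.

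By the first fundamental theorem for the periplectic supergroup \cite{DLZ18}, $\End_\fk(V^{\otimes d})$ is generated by $\mathfrak S_d$ and $\bar e\otimes1^{\otimes(d-2)}$. Apply Lemma~\ref{lem:cent}, with $A_0$ the image of $U(\fk)$.
\end{proof}

\begin{remark}
The vector $\eta$ can be made explicit. The map $v\mapsto(\beta\otimes1)H_2(\eta\otimes v)$ commutes with $\UP$. It is a scalar by Lemma~\ref{lem:cent} with $d=1$. It multiplies $v_b$ by $s_bq^{s_b}t_b+z\sum_{c<b}t_c$. Up to a common factor, this forces
\[
t_b=s_b\,q^{-s_b-2(s_1+\dots+s_{b-1})}.
\]
It follows that $eH=\lambda e$, $He=-\lambda^{-1}e$ and $e^2=0$. Relations of this form also hold in the periplectic $q$-Brauer algebra of \cite{AGG21}. Here they are realized with the standard braiding of $\U_q(\gl(n|n))$.
\end{remark}

\end{document}
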